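\documentclass[reqno]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\arm}{\operatorname{arm}}
\newcommand{\leg}{\operatorname{leg}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\Exp}{\operatorname{Exp}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[The $A_n$ Selberg integral and generalized Jack polynomials]
{The $A_n$ Selberg integral and generalized Jack polynomials}
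\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We evaluate the average of a generalized Jack polynomial in $n+1$ alphabets with respect to Warnaar's $A_n$ Selberg integral. The result is a product of Nekrasov factors. Such a formula was conjectured in connection with the AGT correspondence, and had been established in rank one and at the Schur value of the Jack parameter. For integral spectral parameters, we show that a sequence of raising operators turns a generalized Jack polynomial into a single ordinary Jack polynomial. Carlson's theorem then gives the general case. As a consequence, the Dotsenko-Fateev integral of type $A_n$ expands term by term into Nekrasov's series. We also prove a $q$-analogue of the evaluation, for generalized Macdonald polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Selberg's beta integral can still be evaluated when a Jack polynomial is inserted into the integrand. This theorem of Kadell \cite{Kad97} and its extension to two Jack polynomials \cite{AFLT11} play a central role in the correspondence of Alday, Gaiotto and Tachikawa \cite{AGT10} between conformal blocks and Nekrasov's instanton series. Wyllard \cite{Wy09} extended the correspondence to the groups $SU(N)$. The relevant integral is then the Selberg integral of type $A_{N-1}$, found by Tarasov and Varchenko \cite{TV03} for $N=3$ and by Warnaar \cite{W09} in general.

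Mironov, Morozov and Shakirov \cite{MMS11} proposed to obtain each term of Nekrasov's series as a product of two Selberg averages. To describe the resulting problem, put $N=n+1$, fix integers $1\le k_1\le\ldots\le k_n$, and let $x^{(r)}$ be a set of $k_r$ variables. The $A_n$ Selberg density is
\begin{align}\label{density}
\Phi(x)=\prod_{r=1}^n\Bigl(\prod_i (x_i^{(r)})^{\alpha_r-1}&\prod_{i<j}|x_i^{(r)}-x_j^{(r)}|^{2\gamma}\Bigr)\notag\\
&\times\prod_{r=1}^{n-1}\prod_{i,j}|x_i^{(r)}-x_j^{(r+1)}|^{-\gamma}\,\prod_i(1-x_i^{(n)})^{\beta-1}.
\end{align}
It is integrated over a chain which we recall in Section \ref{setting}. We put $k_0=0$, $k_N=(1-\beta)/\gamma$ and
\begin{equation}\label{spectral}
s_r=\alpha_r+\gamma(k_r-k_{r+1}-1)\qquad(1\le r\le n).
\end{equation}
With $S_r=s_r+\ldots+s_n$ and $S_N=0$, we further put
\begin{equation}\label{am}
a_r=S_r-\gamma k_{r-1},\qquad m_r=S_r-\gamma k_r\qquad(1\le r\le N).
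\end{equation}
For a symmetric function $f$ in $N$ alphabets, let $\langle f\rangle$ be the average, with respect to $\Phi$, of the plethystic substitution
\begin{equation}\label{subst}
f\bigl[x^{(1)},\,x^{(2)}-x^{(1)},\ldots,\,x^{(n)}-x^{(n-1)},\,k_N-x^{(n)}\bigr].
\end{equation}
The problem is to find a basis, indexed by $N$-tuples of partitions $\bl=(\lambda^1,\ldots,\lambda^N)$, whose averages are products of Nekrasov factors.

Zhang and Matsuo \cite{ZM11} considered products of $N$ Jack polynomials. These have the desired averages at $\gamma=1$, as was proved by Albion, Rains and Warnaar \cite{ARW21}. For general $\gamma$, the paper \cite{ARW21} treats two partitions and leaves the extension to $N$ partitions open. Morozov and Smirnov \cite{MS14} introduced the generalized Jack polynomials $J_\bl$, which are no longer products, and conjectured that they solve the problem for $N=2$. The corresponding formula for $N=3$ was proposed, and tested in low degree, by Mironov, Morozov and Zenkevich \cite{MMZ14}. Recently Chen, Wang and Zhang \cite{CWZ26} gave a proof at generic $\gamma$ by a recursion based on Pieri coefficients; to our knowledge it is confined to $N=2$.

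In this paper we settle the problem for all $N$. We prove in Theorem \ref{main} that
\begin{equation}\label{F}
\langle J_\bl\rangle=F_\bl:=
\frac{\displaystyle\prod_{i,r=1}^N\ \prod_{\square\in\lambda^i}\bigl(\epsilon_{ir}(a_i+c(\square)-m_r)\bigr)}
{\displaystyle\prod_{i=1}^N h_{\lambda^i}\prod_{i<j}\mathcal N_{\lambda^i\lambda^j}(a_i-a_j)}\,.
\end{equation}
Here $\epsilon_{ir}=1$ for $i\le r$ and $\epsilon_{ir}=-1$ for $i>r$. The content $c(\square)$, the hook product $h_\lambda$ and the Nekrasov factor $\mathcal N_{\lambda\mu}$ are defined in Section \ref{setting}. Theorem \ref{main_q} gives a $q$-analogue for all $N$. A formula of that type was conjectured for $N=2$ by Zenkevich \cite{Z15}.

\smallskip
Our strategy is taken from the work of Brennecken and R\"osler \cite{BR23} on the Dunkl-Laplace transform. They first prove an identity for Jack polynomials by induction along a raising operator, and then pass from integral to complex spectral parameters by Carlson's theorem. Here the spectral parameters are the numbers $s_r$. When they are large integers, the $r$-th group of integrations acts as a raising operator which merges two alphabets. After $n$ steps, $J_\bl$ has become a single ordinary Jack polynomial, whose diagram is a staircase with $\lambda^1,\ldots,\lambda^N$ placed in its corners. Formula \eqref{F} then reduces to Stanley's evaluation formula. When all $\lambda^i$ are empty, this construction is the integral representation of Jack polynomials by Awata, Matsuo, Odake and Shiraishi \cite{AMOS95}. Related results on singular vectors are due to Ohkubo \cite{Oh19}.

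Formula \eqref{F} completes the program of \cite{MMS11} for four-point blocks in every rank. For algebraically defined conformal blocks, the AGT relations have been obtained by other methods, see \cite{FL12, Ne18, FOS20}. Those works compute matrix elements of vertex operators. Our contribution is the evaluation of the integrals, and the proof uses neither $W$-algebras nor instanton moduli spaces.

\smallskip
Section 2 fixes the notation. In Section 3 we introduce the raising operator and compute its action on generalized Jack polynomials. Section 4 is a combinatorial interlude on hook lengths. The main theorem is proved in Section 5 and applied to Dotsenko-Fateev integrals in Section 6. Section 7 treats the $q$-analogue.

\section{Jack polynomials and the $A_n$ Selberg setting}\label{setting}

Our reference for symmetric functions is \cite{Mac95}. Let $\Sym=\C[p_1,p_2,\ldots]$ and $\partial_m=\partial/\partial p_m$. We use plethystic brackets, so that $p_m[X\pm Y]=p_m[X]\pm p_m[Y]$. A number $u$, when used as an alphabet, is defined by $p_m[u]=u$ for all $m$.

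Fix $\gamma>0$. For a partition $\lambda$ and an arbitrary box $\square=(i,j)$, put
$$\arm_\lambda=\lambda_i-j,\qquad \leg_\lambda=\lambda_j'-i,\qquad c(\square)=j-1-\gamma(i-1).$$
We shall use the products
$$[u]_\lambda=\prod_{\square\in\lambda}(u+c(\square)),\quad
h_\lambda=\prod_{\square\in\lambda}(\arm_\lambda+1+\gamma\leg_\lambda),\quad
\tilde h_\lambda=\prod_{\square\in\lambda}(\arm_\lambda+\gamma\leg_\lambda+\gamma)$$
and
$$\mathcal N_{\lambda\mu}(u)=\prod_{\square\in\lambda}(u+\arm_\lambda+1+\gamma\leg_\mu)\prod_{\square\in\mu}(u-\arm_\mu-\gamma\leg_\lambda-\gamma).$$
Let $P_\lambda$ be the monic Jack polynomial of index $1/\gamma$ and let $Q_\lambda=(\tilde h_\lambda/h_\lambda)P_\lambda$. These bases are dual with respect to the Jack scalar product, in which $p_m$ is adjoint to $\frac m\gamma\partial_m$. Thus
$$\Pi[X,Y]:=\exp\Bigl(\gamma\sum_{m\ge1}\frac{p_m[X]p_m[Y]}m\Bigr)=\sum_\lambda Q_\lambda[X]P_\lambda[Y].$$
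Let $\sigma_k$ be the probability measure on the torus $\T^k$ with density proportional to $\prod_{i<j}|x_i-x_j|^{2\gamma}$. We write $e_k=x_1\cdots x_k$, and $s^k$ for the partition with $k$ parts equal to $s$. The partition obtained by placing $\mu$ below $\nu$ is denoted by $(\nu,\mu)$. Finally, let $E=\sum_m mp_m\partial_m$ and
$$D=\frac12\sum_{m,l\ge1}\bigl(ml\,p_{m+l}\partial_m\partial_l+\gamma(m+l)p_mp_l\partial_{m+l}\bigr)+\frac{1-\gamma}2\sum_{m\ge1}m(m-1)p_m\partial_m.$$
The following facts are standard, see \cite{St89} and \cite[VI.7, VI.10]{Mac95}.

\begin{lemma}\label{facts}
\begin{enumerate}\itemsep=2pt
\item[\rm(1)] $DQ_\lambda=\bigl(\sum_{\square\in\lambda}c(\square)\bigr)Q_\lambda$.
\item[\rm(2)] $Q_\lambda[u]=[\gamma u]_\lambda/h_\lambda$ for $u\in\C$.
\item[\rm(3)] In $k$ variables, $P_\lambda=0$ if $\ell(\lambda)>k$. If $\ell(\lambda)\le k$, then $e_k^sP_\lambda=P_{\lambda+s^k}$ and
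$$\int_{\T^k}Q_\lambda(x)P_\mu(1/x)\,d\sigma_k(x)=\delta_{\lambda\mu}\,\rho_k(\lambda),\qquad \rho_k(\lambda):=\frac{[\gamma k]_\lambda}{[1+\gamma(k-1)]_\lambda}.$$
\item[\rm(4)] The product $Q_\nu Q_\mu$ involves only $Q_\kappa$ with $\kappa\supseteq\nu$. The coefficient of $Q_{(\nu,\eta)}$ in it is $\delta_{\mu\eta}$.
\end{enumerate}
\end{lemma}

The last statement says that $P_{(\nu,\eta)/\nu}=P_\eta$. This is visible in the tableau formula \cite[VI.(7.13$'$)]{Mac95}, whose weights involve only the rows which meet the skew diagram.

\smallskip
We now pass to $N$ alphabets $X^{(1)},\ldots,X^{(N)}$. A superscript $(i)$ indicates the alphabet on which an operator acts. For $a\in\C^N$, consider the operator
\begin{equation}\label{H}
\mathcal H_a=\sum_{i=1}^N\bigl(D^{(i)}+a_iE^{(i)}\bigr)+(1-\gamma)\sum_{i<j}\sum_{m\ge1}m^2p_m^{(i)}\partial_m^{(j)}
\end{equation}
on $\Sym^{\otimes N}$. Put $Q_\bl=Q_{\lambda^1}\otimes\cdots\otimes Q_{\lambda^N}$ and $|\bl|=\sum_i|\lambda^i|$. We write $\bmu\succ\bl$ if $|\bmu|=|\bl|$ and the numbers $d_r=\sum_{i\le r}(|\mu^i|-|\lambda^i|)$ are nonnegative and not all zero. Then
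$$\mathcal H_aQ_\bl\in\varepsilon_\bl(a)Q_\bl+\operatorname{span}\{Q_\bmu:\bmu\succ\bl\},\qquad
\varepsilon_\bl(a)=\sum_i\sum_{\square\in\lambda^i}(a_i+c(\square)).$$
For $\bmu\succ\bl$ we have
\begin{equation}\label{gap}
\varepsilon_\bmu(a)-\varepsilon_\bl(a)=\sum_{r=1}^n d_r(a_r-a_{r+1})+\text{const}.
\end{equation}
This is nonzero for generic $a$, and also whenever all $\Re(a_r-a_{r+1})$ are large.

\begin{definition}[cf.\ \cite{MS14, MMZ14}]
The \emph{generalized Jack polynomial} $J_\bl$ is the unique eigenvector of $\mathcal H_a$ in $Q_\bl+\operatorname{span}\{Q_\bmu:\bmu\succ\bl\}$.
\end{definition}

Its coefficients are rational functions of the differences $a_r-a_{r+1}$, with poles at most at the zeros of \eqref{gap}. The normalization and the order of the alphabets vary in the literature. From now on, $a$ is given by \eqref{am}.

It remains to describe the chain of integration. Assume that $0<\gamma<1/k_n$. On the set where $0<x_1^{(r)}<\ldots<x_{k_r}^{(r)}<1$ for all $r$, define
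\begin{equation}\label{measure}
d\omega(x)=\prod_{r=1}^{n-1}\prod_{i=1}^{k_r}\sin\bigl(\pi\gamma\, l_i^{(r)}\bigr)\cdot\Phi(x)\,dx,
\end{equation}
where
$$l_i^{(r)}=\#\{j:x_j^{(r+1)}>x_i^{(r)}\}-(k_r-i).$$
Since $l^{(r)}_{k_r}\ge0$ and $l^{(r)}_i\ge l^{(r)}_{i+1}-1$, the product of sines vanishes unless all $l_i^{(r)}$ lie in $\{1,\ldots,k_n\}$. In particular, it is nonnegative. Up to a constant factor and the reflection $x\mapsto1-x$, it is the weight of the chain in \cite{TV03, W09}.

Let $\Omega$ be the interior of the set of $(\alpha,\beta)\in\C^n\times\C$ for which $\omega$ has finite total variation. By H\"older's inequality, $\Omega$ is a convex tube. For $f\in\Sym^{\otimes N}$ we denote the integral of \eqref{subst} against $\omega$ by $\int f\,d\omega$, so that $\langle f\rangle=\int f\,d\omega\big/\int d\omega$.

\section{A raising operator for generalized Jack polynomials}\label{raising}

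For integers $k,s\ge1$ we define $R=R_{k,s}:\Sym^{\otimes2}\to\Sym$ by
\begin{equation}\label{R}
Rf[X]=\int_{\T^k}\Pi[X,1/x]\,e_k(x)^s\,f[x,X-x]\,d\sigma_k(x).
\end{equation}
The integral is taken separately in each degree in $X$. By homogeneity only finitely many degrees contribute, and $R$ raises the total degree by $ks$.

\begin{lemma}\label{R_properties}
\begin{enumerate}\itemsep=2pt
\item[\rm(1)] $R(Q_\nu\otimes1)=\rho_k(\nu)Q_{\nu+s^k}$ if $\ell(\nu)\le k$, and $R(Q_\nu\otimes 1)=0$ otherwise.
\item[\rm(2)] $R\bigl((p_m^{(1)}+p_m^{(2)})f\bigr)=p_m\,Rf$.
\item[\rm(3)] For every $u\in\C$,
$$(D+uE)\,R=R\,\bigl(\mathcal H_{(u+s,\,u-\gamma k)}+\mathrm{const}\bigr).$$
\end{enumerate}
\end{lemma}

Part (3) is a form of the familiar commutation of screening operators with the Calogero-Sutherland Hamiltonian, cf.\ \cite{AMOS95}.

\begin{proof}
Part (1) follows from Lemma \ref{facts}(3), and part (2) is obvious. Since $R$ is homogeneous, it suffices to prove (3) for $u=0$.

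Write $p_m=p_m[X]$ and $\xi_m=\sum_ix_i^m$, the latter for all $m\in\mathbb Z$. By linearity we may assume that $f[x,X-x]=g(\xi)\,b(p)$ with $g,b\in\Sym$. Then $Rf=b\cdot Tg$, where $Tg=R(g\otimes1)$. Part (1) and Lemma \ref{facts}(1) give $DT=T(D+sE+c_0)$ with $c_0=\sum_{\square\in s^k}c(\square)$. Hence
\begin{equation}\label{Leibniz}
D(b\cdot Tg)=b\cdot T(D+sE+c_0)g+Db\cdot Tg+\sum_{m\ge1}m\,\partial_mb\sum_{l\ge1}l\,p_{m+l}\,\partial_lTg.
\end{equation}
The inner sum amounts to inserting $\gamma\sum_{l\ge1}p_{m+l}\xi_{-l}$ into the integral defining $Tg$.

We remove the negative powers by integration by parts. Let $w$ be the density of $\sigma_k$. It is absolutely continuous in each angle, because $\gamma>0$. We have
$$\sum_ix_i^{m+1}\frac{\partial\log\Pi[X,1/x]}{\partial x_i}=-\gamma\sum_{j\ge1}p_j\xi_{m-j}$$
and
$$\sum_ix_i^{m+1}\frac{\partial\log w}{\partial x_i}=\gamma\sum_{i<j}(x_i^m-x_j^m)\frac{x_i+x_j}{x_i-x_j}=\gamma\sum_{j=1}^{m-1}\xi_j\xi_{m-j}+\gamma(k-m)\xi_m.$$
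The function $\sum_ix_i\frac{\partial}{\partial x_i}\bigl(x_i^m\,\Pi\,e_k^s\,g\,w\bigr)$ has Haar integral zero. Therefore the above insertion has the same effect as applying to $g$ the operator
$$L_m=\bigl(s+\gamma k+(1-\gamma)m\bigr)\xi_m-\gamma kp_m+\gamma\sum_{j=1}^{m-1}(\xi_j-p_j)\xi_{m-j}+\sum_{l\ge1}l\,\xi_{m+l}\partial_{\xi_l}.$$
By \eqref{Leibniz}, $DRf$ is obtained by applying
$$\mathcal K=D_\xi+sE_\xi+D_p+\sum_{m\ge1}mL_m\partial_{p_m}+c_0$$
to $g(\xi)b(p)$ under the integral \eqref{R}.

Now pass to the variables $\xi_m$ and $\eta_m=p_m-\xi_m$, which are the power sums of the two arguments of $f$. Then $\partial_{p_m}$ becomes $\partial_{\eta_m}$, and $\partial_{\xi_m}$ becomes $\partial_{\xi_m}-\partial_{\eta_m}$. The second order part of $\mathcal K$ is
\begin{align*}
\frac12\sum_{m,l}ml\Bigl(&\xi_{m+l}(\partial_{\xi_m}-\partial_{\eta_m})(\partial_{\xi_l}-\partial_{\eta_l})+(\xi_{m+l}+\eta_{m+l})\partial_{\eta_m}\partial_{\eta_l}\\
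&+2\xi_{m+l}(\partial_{\xi_l}-\partial_{\eta_l})\partial_{\eta_m}\Bigr)
=\frac12\sum_{m,l}ml\bigl(\xi_{m+l}\partial_{\xi_m}\partial_{\xi_l}+\eta_{m+l}\partial_{\eta_m}\partial_{\eta_l}\bigr).
\end{align*}
The first order terms in $\partial_{\xi_m}$ are those of $D_\xi+sE_\xi$. The coefficient of $m\partial_{\eta_m}$ is
\begin{align*}
&\frac\gamma2\sum_{j=1}^{m-1}\bigl(p_jp_{m-j}-\xi_j\xi_{m-j}-2\eta_j\xi_{m-j}\bigr)+\frac{1-\gamma}2(m-1)\eta_m+\bigl(\gamma k+(1-\gamma)m\bigr)\xi_m-\gamma kp_m\\
&\qquad=\frac\gamma2\sum_{j=1}^{m-1}\eta_j\eta_{m-j}+\frac{1-\gamma}2(m-1)\eta_m-\gamma k\eta_m+(1-\gamma)m\xi_m.
\end{align*}
Comparison with \eqref{H} shows that $\mathcal K=\mathcal H_{(s,-\gamma k)}+c_0$.
\end{proof}

\begin{lemma}\label{triangular}
Let $s\ge|\mu|$. If $\ell(\nu)>k$, then $R(Q_\nu\otimes Q_\mu)=0$. Otherwise,
$$R(Q_\nu\otimes Q_\mu)-\rho_k(\nu)\,Q_{(\nu+s^k,\,\mu)}$$
is a linear combination of polynomials $Q_{(\tilde\nu+s^k,\,\tilde\mu)}$ with $\tilde\nu\supsetneq\nu$, $\ell(\tilde\nu)\le k$ and $|\tilde\nu|+|\tilde\mu|=|\nu|+|\mu|$.
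\end{lemma}

\begin{proof}
The first statement is clear. By Lemma \ref{facts}(4), $Q_\nu(x)Q_\mu[X-x]$ is the sum of $Q_\nu(x)Q_\mu[X]$ and of terms $Q_\eta(x)b[X]$ with $\eta\supsetneq\nu$. By Lemma \ref{R_properties}(1), integration turns these into $\rho_k(\nu)Q_{\nu+s^k}Q_\mu$ and into multiples of $Q_{\eta+s^k}\,b$. A second application of Lemma \ref{facts}(4) gives the claim.
\end{proof}

We now iterate. Suppose that $s_1,\ldots,s_n$ are positive integers. Let $R_r$ be the operator $R_{k_r,s_r}$, acting on the first two factors of $\Sym^{\otimes(N-r+1)}$, and put
$$\mathbf R=R_n\cdots R_1:\ \Sym^{\otimes N}\to\Sym.$$
Call $\bl$ \emph{admissible} if $\ell(\lambda^r)\le k_r-k_{r-1}$ for $r=1,\ldots,n$. If $\bl$ is admissible and all $s_r\ge|\bl|$, we define partitions
$$\kappa^1=\lambda^1,\qquad \kappa^{r+1}=(\kappa^r+s_r^{k_r},\,\lambda^{r+1}),\qquad \kappa(\bl)=\kappa^N,$$
and the constant $C_\bl=\prod_{r=1}^n\rho_{k_r}(\kappa^r)>0$. For the tuple of empty partitions we write $\kappa_0$ and $C_0$. Thus $\kappa_0$ is a staircase with $k_r-k_{r-1}$ rows of length $S_r$. The diagram $\kappa(\bl)$ is the union of $\kappa_0$ with the diagrams $\lambda^i$, shifted by $k_{i-1}$ rows and $S_i$ columns. This shift adds $a_i$ to the contents.

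\begin{theorem}\label{gluing}
Fix $\bl$, and let $s_1,\ldots,s_n$ be sufficiently large integers. Then
$$\mathbf RJ_\bl=\begin{cases}C_\bl\,Q_{\kappa(\bl)}&\text{if $\bl$ is admissible},\\ 0&\text{otherwise.}\end{cases}$$
\end{theorem}

\begin{proof}
We have $a_r-a_{r+1}\ge s_r$. By \eqref{gap} there is thus an $M\ge\max(1,|\bl|)$ such that $\varepsilon_\bmu(a)>\varepsilon_\bl(a)$ for all $\bmu\succ\bl$, provided that all $s_r\ge M$. We assume this.

Apply Lemma \ref{triangular} to $R_1,\ldots,R_n$ in turn. A partition which has at most $k_r$ rows and contains $\kappa^r$ arises from $\kappa^r$ by enlarging some of the attached diagrams. Hence each non-leading term in step $r$ moves boxes from the component $r+1$ to earlier components. It follows that $\mathbf RQ_\bl$, and therefore also $\mathbf RJ_\bl$, has the form
\begin{equation}\label{expansion}
C_\bl Q_{\kappa(\bl)}+\sum_{\bmu\succ\bl,\ \bmu\text{ admissible}}b_\bmu\,Q_{\kappa(\bmu)},
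\end{equation}
where the first term is absent if $\bl$ is not admissible.

The terms of \eqref{H} which couple the first two alphabets to later ones involve them only through $p_m^{(1)}+p_m^{(2)}$. Parts (2) and (3) of Lemma \ref{R_properties}, with $u=S_{r+1}$, therefore give
$$\mathcal H_{(S_{r+1},a_{r+2},\ldots,a_N)}R_r=R_r\bigl(\mathcal H_{(S_r,a_{r+1},\ldots,a_N)}+\mathrm{const}\bigr).$$
As $S_1=a_1$ and $S_N=0$, we obtain $D\mathbf R=\mathbf R(\mathcal H_a+c_*)$ with a constant $c_*$. From $\mathbf R1=C_0Q_{\kappa_0}$ we see that $c_*=\sum_{\square\in\kappa_0}c(\square)$. Thus $D$ acts on $\mathbf RJ_\bl$ by the scalar $c_*+\varepsilon_\bl(a)$, and on $Q_{\kappa(\bmu)}$ by $c_*+\varepsilon_\bmu(a)$. So all $b_\bmu$ in the expansion \eqref{expansion} of $\mathbf RJ_\bl$ vanish.
\end{proof}

\section{Hook lengths of glued partitions}\label{hooks}

To evaluate $Q_{\kappa(\bl)}$ we need its hook product. This is where the Nekrasov factors enter. In this section $q$ and $t$ are indeterminates, and $*$ is the involution which inverts both. Put
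$$B_\lambda=\sum_{(i,j)\in\lambda}q^{j-1}t^{1-i},\qquad \vartheta=(1-q)(1-t^{-1}).$$
We use the well-known character identity \cite[Theorem 2.11 and its proof]{NY05}
\begin{equation}\label{character}
T_{\lambda\mu}:=\sum_{\square\in\lambda}q^{\arm_\lambda+1}t^{\leg_\mu}+\sum_{\square\in\mu}q^{-\arm_\mu}t^{-\leg_\lambda-1}
=\frac qtB_\lambda+B_\mu^*-\vartheta B_\lambda B_\mu^*.
\end{equation}

\begin{lemma}\label{hook_lemma}
If $\bl$ is admissible and all $s_r\ge|\bl|$, then
\begin{align*}
h_{\kappa(\bl)}\prod_{i\le r\le n}[a_i-m_r+1-\gamma]_{\lambda^i}&\prod_{r<i}\prod_{\square\in\lambda^i}(m_r-a_i-c(\square))\\
&=h_{\kappa_0}\prod_ih_{\lambda^i}\prod_{i<j}\mathcal N_{\lambda^i\lambda^j}(a_i-a_j).
\end{align*}
\end{lemma}

\begin{proof}
Write $\kappa=\kappa(\bl)$, $u_i=q^{S_i}t^{-k_{i-1}}$ and $w_r=q^{S_r}t^{-k_r}$. Then
$$1-\vartheta B_{\kappa_0}=\sum_{i=1}^Nu_i-\sum_{r=1}^nw_r,\qquad B_\kappa=B_{\kappa_0}+V,\qquad V=\sum_{i=1}^Nu_iB_{\lambda^i}.$$
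Since $\vartheta=\frac qt\vartheta^*$, identity \eqref{character} yields
\begin{align*}
T_{\kappa\kappa}-T_{\kappa_0\kappa_0}&=\frac qtV(1-\vartheta B_{\kappa_0})^*+V^*(1-\vartheta B_{\kappa_0})-\vartheta VV^*\\
&=\sum_{i,j=1}^N\frac{u_i}{u_j}T_{\lambda^i\lambda^j}-\sum_{i=1}^N\sum_{r=1}^n\Bigl(\frac{q\,u_i}{t\,w_r}B_{\lambda^i}+\frac{w_r}{u_i}B^*_{\lambda^i}\Bigr).
\end{align*}
We extract the monomials of positive degree in $q$. From $T_{\nu\nu}$ this leaves $T^+_\nu=\sum_{\square\in\nu}q^{\arm_\nu+1}t^{\leg_\nu}$. Because $S_i-S_j\ge|\bl|$ for $i<j$, we obtain
\begin{equation}\label{positive_part}
T_\kappa^++\sum_{i\le r\le n}\frac{q\,u_i}{t\,w_r}B_{\lambda^i}+\sum_{r<i}\frac{w_r}{u_i}B^*_{\lambda^i}
=T^+_{\kappa_0}+\sum_iT^+_{\lambda^i}+\sum_{i<j}\frac{u_i}{u_j}T_{\lambda^i\lambda^j}.
\end{equation}
This is an equality of multisets of monomials. Replace each monomial $q^yt^z$ by $y+\gamma z$ and take the product on both sides.
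\end{proof}

\begin{corollary}\label{integral_case}
For sufficiently large integers $s_1,\ldots,s_n$ and all $k_N\in\C$,
$$(\mathbf RJ_\bl)[k_N]=F_\bl\cdot(\mathbf R1)[k_N].$$
\end{corollary}

\begin{proof}
The denominator of $F_\bl$ is nonzero for large $s$. If $\ell(\lambda^r)>k_r-k_{r-1}$ for some $r\le n$, then the numerator contains the vanishing factor $[a_r-m_r]_{\lambda^r}=[\gamma(k_r-k_{r-1})]_{\lambda^r}$, and both sides are zero.

Let $\bl$ be admissible. For $i\le r$, a box $\square$ of $\lambda^i$ has content $a_i-S_r+c(\square)$ in $\kappa^r$. Hence
$$\frac{C_\bl}{C_0}=\prod_{i\le r\le n}\frac{[a_i-m_r]_{\lambda^i}}{[a_i-m_r+1-\gamma]_{\lambda^i}}.$$
Since $m_N=-\gamma k_N$, Lemma \ref{facts}(2) gives
$$Q_{\kappa(\bl)}[k_N]=\frac{h_{\kappa_0}}{h_{\kappa(\bl)}}\prod_{i=1}^N[a_i-m_N]_{\lambda^i}\cdot Q_{\kappa_0}[k_N].$$
The assertion now follows from Theorem \ref{gluing} and Lemma \ref{hook_lemma}.
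\end{proof}

\section{Selberg averages of generalized Jack polynomials}\label{averages}

We first collapse the torus in \eqref{R} onto the unit interval. This produces the sine weights of \eqref{measure}.

\begin{lemma}\label{collapse}
Let $0<y_1<\ldots<y_l\le1$ and $b_1,\ldots,b_l<1$, and let $Y$ be the alphabet with $\gamma\,p_m[Y]=\sum_jb_jy_j^m$. Suppose that $\alpha:=s-\gamma(k-1)+\sum_jb_j\ge1$. Then for all $f\in\Sym^{\otimes2}$,
\begin{align*}
R_{k,s}f[Y]=c_k\int_{0<x_1<\ldots<x_k<1}f[x,Y-x]\,&\prod_ix_i^{\alpha-1}\sin(\pi\phi_i)\\
&\times\prod_{i,j}|x_i-y_j|^{-b_j}\prod_{i<j}|x_i-x_j|^{2\gamma}\,dx,
\end{align*}
where $\phi_i=\sum_{j:\,y_j>x_i}b_j-\gamma(k-i)$, and $c_k>0$ depends only on $k$ and $\gamma$.
\end{lemma}

\begin{proof}
By homogeneity we may integrate in \eqref{R} over circles of radius $2$. There the series $\Pi[Y,1/x]$ converges to $\prod_{i,j}(1-y_j/x_i)^{-b_j}$. Write $x_i=e^{\mathrm i\theta_i}$ with $0\le\Re\theta_i\le2\pi$. By symmetry we may assume that $x_1,\ldots,x_k$ occur in this order along the circle. The density is then a positive multiple of $\prod_{i<j}\bigl(\sin\frac{\theta_j-\theta_i}2\bigr)^{2\gamma}$.

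Keeping the base point $2$ fixed, deform the circle into the following contour. It runs along the circle to $2e^{\mathrm i\delta}$, along a ray to $\delta e^{\mathrm i\delta}$, counterclockwise around the origin, and back to $2$ along the mirror image. We may keep $\Re\theta$ nondecreasing along all intermediate contours. The sines then stay in the closed right half plane, so their principal powers give the analytic continuation. The integrand is continuous up to the faces of the ordered simplex, and these faces move within complex hyperplanes. Hence the integral does not change.

Let $\delta\to0$. As $\alpha\ge1$, the integrand with respect to $dx$ is $O\bigl(\prod_{i,j}|x_i-y_j|^{-b_j}\bigr)$, and dominated convergence applies. In the limit each variable lies on the upper side ($\epsilon=1$) or the lower side ($\epsilon=-1$) of $[0,2]$. A variable $x$ contributes the sign $-\epsilon$ from the orientation, and a phase $e^{-\mathrm i\pi\epsilon b_j}$ for every $y_j>x$. A pair of variables contributes $e^{\mathrm i\pi\gamma\epsilon}$, where $\epsilon$ is the side of the smaller one. To see this, use $\operatorname{Im}\sin\zeta=\cos(\Re\zeta)\sinh(\operatorname{Im}\zeta)$. Here $\Re\zeta=0$ if both variables lie on the same side, and $\Re\zeta\to\pi$ otherwise.

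Relabel the variables in increasing order. The sum over their sides factorizes into
$$\prod_{i=1}^k\sum_{\epsilon=\pm1}(-\epsilon)e^{-\mathrm i\pi\epsilon\phi_i}=(2\mathrm i)^k\prod_{i=1}^k\sin(\pi\phi_i).$$
This vanishes if $x_k>1$. Since $d\theta_i=dx_i/(\mathrm ix_i)$, the lemma follows.
\end{proof}

We shall use Carlson's theorem \cite[p.\,186]{Ti76} in the following form. A function which is holomorphic near $\{\Re z\ge0\}$, is $O(e^{c|z|})$ there for some $c<\pi$, and vanishes on $\N_0$, is identically zero.

\begin{theorem}\label{main}
Let $1\le k_1\le\ldots\le k_n$ and $0<\gamma<1/k_n$. Then for every $N$-tuple of partitions $\bl$,
$$\int J_\bl\,d\omega=F_\bl\int d\omega$$
as meromorphic functions of $(\alpha,\beta)\in\Omega$. Here $F_\bl$ is the product \eqref{F}, with parameters \eqref{spectral} and \eqref{am}.
\end{theorem}

\begin{proof}
Let $\beta$ range over a compact interval in $(0,\infty)$ on which
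$$\prod_{i=1}^{k_n}\sin\pi\bigl(1-\beta-\gamma(k_n-i)\bigr)\neq0.$$
For fixed $\beta$ we use $s=(s_1,\ldots,s_n)$ as coordinates in place of $\alpha$.

\smallskip\noindent\emph{Step 1.} Suppose that the $s_r$ are large integers. We integrate over $x^{(1)},\ldots,x^{(n)}$ in this order. For $r<n$ we use Lemma \ref{collapse} with $y=x^{(r+1)}$ and all $b_j=\gamma$. Then $Y=x^{(r+1)}$ and $\phi_i=\gamma\,l_i^{(r)}$. For $r=n$ we use it with $l=1$, $y_1=1$ and $b_1=1-\beta$. Then $Y=k_N$, and the product of sines is the above nonzero constant. In both cases the exponent $\alpha$ of the lemma equals $\alpha_r$, by \eqref{spectral}. Thus the $r$-th integration applies $R_r$, and
\begin{equation}\label{omega_R}
\int f\,d\omega=C\cdot(\mathbf Rf)[k_N]\qquad(f\in\Sym^{\otimes N}),
\end{equation}
with $C$ independent of $f$. For $f=1$ the iterated integration is justified by Tonelli's theorem, and it shows that $\omega$ is finite. For general $f$ it is then justified by Fubini's theorem. By \eqref{omega_R} and Corollary \ref{integral_case}, the theorem holds at all large integer points $s$.

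\smallskip\noindent\emph{Step 2.} Let $d(s)$ be a nonzero polynomial which clears the denominators of $J_\bl$ and $F_\bl$, and put
$$G(s)=d(s)\Bigl(\int J_\bl\,d\omega-F_\bl\int d\omega\Bigr).$$
The total variation of $\omega$ decreases as $\Re\alpha_r$ or $\beta$ increases, and the power sums of the alphabets in \eqref{subst} are bounded. Hence there is an integer $M$ such that $G$ is holomorphic near the set $\{s:\Re s_r\ge M\text{ for all }r\}$, grows at most polynomially on this set, and vanishes at its integer points. Carlson's theorem, applied to one variable after the other, gives $G=0$.

This holds for all $\beta$ in an interval. Since $\Omega$ is connected, the identity extends to all of $\Omega$.
\end{proof}

\begin{remark}\label{rational}
For $n=1$ the proof works for every $\gamma>0$. In general, the $J_\bl$ form a basis of $\Sym^{\otimes N}$, so the theorem shows that the average of any polynomial in the power sums is a rational function of $\alpha$, $\beta$ and $\gamma$. For fixed $\gamma$, its denominator depends only on the differences $a_r-a_{r+1}$. We use this rational function to define $\langle f\rangle$ outside the domain of convergence. At $\gamma=1$ the coupling term in \eqref{H} disappears and $J_\bl$ is a product of $N$ Schur functions, which is the case studied in \cite{ZM11, ARW21}.
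\end{remark}

\section{Dotsenko-Fateev integrals and Nekrasov's series}\label{AGT}

Consider a second $A_n$ Selberg average $\langle\,\cdot\,\rangle'$ with the same $\gamma$, variables $y^{(r)}$ and parameters $k',\alpha',\beta',a',m'$. Let $(A_{rr'})$ be the Cartan matrix of type $A_n$, and put
$$K(z)=\prod_{r,r'=1}^n\prod_{i,j}\bigl(1-zx_i^{(r)}y_j^{(N-r')}\bigr)^{\gamma A_{rr'}}\prod_i\bigl(1-zx_i^{(1)}\bigr)^{\beta'-1}\prod_j\bigl(1-zy_j^{(1)}\bigr)^{\beta-1}.$$
The normalized Dotsenko-Fateev integral of type $A_n$ is the formal power series $\mathcal B(z)$ obtained by applying both averages to the Taylor coefficients of $K(z)$, cf.\ \cite{ZM11, MMZ14}. It has insertions at $0,z,1,\infty$, and its screening variables of colour $r$ are $zx^{(r)}$ and $1/y^{(N-r)}$. The two groups of screening variables carry the same exponent at the origin precisely if
\begin{equation}\label{matching}
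a'_{N+1-r}-a_r=\delta\quad\text{is independent of }r.
\end{equation}

\begin{corollary}\label{AGT_cor}
Assume \eqref{matching} with generic $a$, and put $m_{N+r}=m'_r-\delta$ for $1\le r\le N$. Then
$$\mathcal B(z)=\sum_\bl\bigl((-1)^Nz\bigr)^{|\bl|}\,
\frac{\prod_{i=1}^N\prod_{r=1}^{2N}[a_i-m_r]_{\lambda^i}}{\prod_{i,j=1}^N\mathcal N_{\lambda^i\lambda^j}(a_i-a_j)}.$$
\end{corollary}

The right-hand side is Nekrasov's series for $U(N)$ with $2N$ fundamental hypermultiplets and $(\epsilon_1,\epsilon_2)=(1,-\gamma)$.

\begin{proof}
Let $X^{(1)},\ldots,X^{(N)}$ be the alphabets in \eqref{subst}, and let $Y^{(1)},\ldots,Y^{(N)}$ be their primed counterparts. Expanding the logarithm of $K(z)$ gives
\begin{equation}\label{K}
K(z)=\exp\Bigl(\gamma\sum_{m\ge1}\frac{z^m}m\sum_{r=1}^Np_m[X^{(r)}]\,p_m[Y^{(N+1-r)}]\Bigr).
\end{equation}
The adjoint of $\mathcal H_a$ with respect to the Jack scalar product on $\Sym^{\otimes N}$ arises by replacing $i<j$ with $i>j$ in \eqref{H}. Its eigenvectors $J^*_\bl\in Q_\bl+\operatorname{span}\{Q_\bmu:\bl\succ\bmu\}$ are therefore the generalized Jack polynomials with alphabets, partitions and parameters listed in reverse order.

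The scalar product of $J_\bl$ and $J^*_\bmu$ vanishes if $\bmu\succ\bl$, because the eigenvalues differ. In all other cases, triangularity shows that it equals the scalar product of $Q_\bl$ and $Q_\bmu$, which is $\delta_{\bl\bmu}\prod_i\tilde h_{\lambda^i}/h_{\lambda^i}$. Expanding the reproducing kernel \eqref{K} in these bases and using \eqref{matching}, we get
$$\mathcal B(z)=\sum_\bl z^{|\bl|}\prod_i\frac{h_{\lambda^i}}{\tilde h_{\lambda^i}}\cdot\langle J_{(\lambda^1,\ldots,\lambda^N)}\rangle\,\langle J_{(\lambda^N,\ldots,\lambda^1)}\rangle'.$$
Insert Theorem \ref{main} for both averages. The first supplies the Nekrasov factors with $i<j$, and the second those with $i>j$. The signs $\epsilon_{ir}$ combine to $(-1)^{n|\bl|}$. Finally, $\mathcal N_{\lambda\lambda}(0)=(-1)^{|\lambda|}h_\lambda\tilde h_\lambda$.
\end{proof}

\section{A $q$-analogue for generalized Macdonald polynomials}\label{q_section}

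Let $q$ and $t=q^\gamma$ be algebraically independent numbers in $(0,1)$, and put $\tau=q/t$. In this section $P_\lambda$ and $Q_\lambda$ are the Macdonald polynomials. Inside plethystic brackets, powers of $q$, $t$ and $z$ are treated as variables. In the products $[u]_\lambda$, $h_\lambda$, $\tilde h_\lambda$, $\mathcal N_{\lambda\mu}$, $\rho_k$ and $F_\bl$, \emph{every linear factor $v$ is now replaced by $1-q^v$}. With $\Exp[X]=\exp\sum_mp_m[X]/m$, the Cauchy kernel becomes $\Pi[X,Y]=\Exp[\frac{1-t}{1-q}XY]$, and $\sigma_k$ has density proportional to
$$w(x)=\prod_{i\ne j}\frac{(x_i/x_j;q)_\infty}{(tx_i/x_j;q)_\infty}.$$
We recall some facts from \cite[Ch.\,VI]{Mac95}. Parts (3) and (4) of Lemma \ref{facts} remain true. Part (2) is replaced by
\begin{equation}\label{q_eval}
Q_\lambda\Bigl[\frac{1-t^u}{1-t}\Bigr]=t^{\mathsf n(\lambda)}\frac{[\gamma u]_\lambda}{h_\lambda},\qquad \mathsf n(\lambda)=\sum_i(i-1)\lambda_i.
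\end{equation}
The role of $D$ is taken by the operator
$$\mathcal Df[X]=[z^0]\,\Exp[(1-t^{-1})zX]\,f[X+(q-1)/z],$$
which satisfies $\mathcal DQ_\lambda=(1-\vartheta B_\lambda)Q_\lambda$. In $k$ variables it is Macdonald's operator
\begin{equation}\label{Mac_op}
\mathcal D=t^{-k}\Bigl(1+(t-1)\sum_iA_i(x)T_i\Bigr),\qquad A_i(x)=\prod_{j\ne i}\frac{tx_i-x_j}{x_i-x_j},
\end{equation}
where $T_i$ replaces $x_i$ by $qx_i$. In place of \eqref{H} we consider
$$\mathcal X_af=\sum_{i=1}^Nq^{a_i}[z^0]\Exp\Bigl[(1-t^{-1})z\Bigl(X^{(i)}+(1-\tau^{-1})\sum_{j<i}X^{(j)}\Bigr)\Bigr]f\bigl[\ldots,X^{(i)}+\tfrac{q-1}z,\ldots\bigr].$$
This operator is triangular with respect to $\succ$, with eigenvalues $\sum_iq^{a_i}(1-\vartheta B_{\lambda^i})$. Its eigenvectors $M_\bl\in Q_\bl+\operatorname{span}\{Q_\bmu:\bmu\succ\bl\}$ are the \emph{generalized Macdonald polynomials} of \cite{AFHKSY11}, up to a rescaling of the alphabets.

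The $q$-Selberg integral of type $A_n$ is a sum, cf.\ \cite{W09}. It runs over tuples of partitions $\bnu=(\nu^1,\ldots,\nu^n)$ with $\ell(\nu^r)\le k_r$ and $\nu^r_i\ge\nu^{r+1}_{i+k_{r+1}-k_r}$. The weight is
$$W(\bnu)=\prod_{r=1}^n\bigl(q^{\alpha_r}t^{-k_{r-1}}\bigr)^{|\nu^r|}\,t^{2\mathsf n(\nu^r)}\frac{[\gamma k_r]_{\nu^r}}{h_{\nu^r}\tilde h_{\nu^r}}\,U_r,$$
where $U_n=[\beta+\gamma(k_n-1)]_{\nu^n}$, and $U_r=U_{k_r,k_{r+1}}(\nu^r,\nu^{r+1})$ for $r<n$, with
$$U_{k,l}(\nu,\eta)=[1+\gamma(k-1)]_\nu\prod_{i=1}^k\prod_{j=1}^l\frac{(qt^{j-i+k-l-1};q)_{\nu_i-\eta_j}}{(qt^{j-i+k-l};q)_{\nu_i-\eta_j}}.$$
Put $\spec_k\nu=(q^{\nu_i}t^{k-i})_{1\le i\le k}$ and
$$x^{(r)}=\tau^{N-r}\spec_{k_r}\nu^r\quad(r\le n),\qquad x^{(N)}=\frac{1-t^{k_N}}{1-t}.$$
Let $\langle f\rangle_q$ be the average of $f[x^{(1)},x^{(2)}-x^{(1)},\ldots,x^{(N)}-x^{(n)}]$ with respect to $W$. Its numerator and denominator are power series in $q^{\alpha_1},\ldots,q^{\alpha_n}$. They converge near the origin, because their coefficients grow at most exponentially.

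\begin{theorem}\label{main_q}
For every $N$-tuple of partitions $\bl$,
$$\langle M_\bl\rangle_q=\prod_{i=1}^N\tau^{(N-i)|\lambda^i|}\,t^{\mathsf n(\lambda^i)+k_{i-1}|\lambda^i|}\cdot F_\bl$$
as meromorphic functions of $q^{\alpha_1},\ldots,q^{\alpha_n}$ near the origin.
\end{theorem}

\begin{proof}
\emph{Step 1: the raising operator.} We now define
$$Rf[X]=\int_{\T^k}\Pi[X,1/x]\,e_k(x)^s\,f[\tau x,X-\tau x]\,d\sigma_k(x).$$
Lemma \ref{R_properties}(1),(2) and Lemma \ref{triangular} hold with the same proofs, with $\tau^{|\nu|}\rho_k(\nu)$ in place of $\rho_k(\nu)$. We claim that
\begin{equation}\label{q_intertwining}
\mathcal DR=R\bigl(\mathcal X_{(s,-\gamma k)}-q^st^{-k}\bigr).
\end{equation}
The shift $X\mapsto X+(q-1)/z$ multiplies $\Pi[X,1/x]$ by the expansion at $z=\infty$ of $\prod_i\frac{1-zx_i}{t-zx_i}$. By partial fractions, this expansion equals
$$t^{-k}\Exp[-(1-t^{-1})zx]+(t-1)t^{-k}\sum_iA_i(1/x)\sum_{j\in\mathbb Z}(zx_i/t)^j.$$
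For $X^{(1)}=\tau x$ and $X^{(2)}=X-\tau x$ we have $X-x=X^{(2)}+(1-\tau^{-1})X^{(1)}$. So the first term produces the summand $i=2$ of $\mathcal X_{(s,-\gamma k)}$. The other terms set $z=t/x_i$ and contribute
$$(t-1)t^{-k}\sum_i\int_{\T^k}A_i(1/x)\,\bigl(T_i^{-1}\Pi[X,1/x]\bigr)\,e_k^s\,f\bigl[\tau x,\,X-\tau x+(q-1)x_i/t\bigr]\,d\sigma_k.$$
The function $A_i(1/x)w(x)$ is holomorphic for $qt<|x_i|<1/t$, and $T_i$ maps it to $A_i(x)w(x)$. Substituting $x_i\mapsto qx_i$, we obtain
$$q^s(t-1)t^{-k}\sum_i\int_{\T^k}A_i(x)\,\Pi[X,1/x]\,e_k^s\,f[\tau\,T_ix,\,X-\tau x]\,d\sigma_k.$$
By \eqref{Mac_op} this equals $q^sR\bigl((\mathcal D^{(1)}-t^{-k})f\bigr)$, which proves \eqref{q_intertwining}.

Let the $s_r$ be large integers. Distinct tuples of size $|\bl|$ then have distinct eigenvalues, since $q$ and $t$ are algebraically independent. The summands $i\ge3$ of $\mathcal X_a$ involve the first two alphabets only through their sum. Hence the proof of Theorem \ref{gluing} applies. It gives $\mathbf RM_\bl=0$ if $\bl$ is not admissible, and otherwise
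$$\mathbf RM_\bl=\prod_{r=1}^n\tau^{|\kappa^r|}\rho_{k_r}(\kappa^r)\cdot Q_{\kappa(\bl)}.$$
Lemma \ref{hook_lemma} also remains valid, by \eqref{positive_part}. Moreover,
$$\mathsf n(\kappa(\bl))-\mathsf n(\kappa_0)=\sum_i\bigl(\mathsf n(\lambda^i)+k_{i-1}|\lambda^i|\bigr).$$
Using \eqref{q_eval}, we conclude as in Corollary \ref{integral_case} that $(\mathbf RM_\bl)[x^{(N)}]$ equals $(\mathbf R1)[x^{(N)}]$ times the right-hand side of the theorem.

\smallskip\noindent\emph{Step 2: the discrete form of $R$.} Let $k\le l$ and $\ell(\eta)\le l$. Combined with the $q$-binomial theorem, \cite[Theorem 2.1]{W09} states that for small $v=(v_1,\ldots,v_k)$,
\begin{equation}\label{Warnaar}
\sum_\nu t^{\mathsf n(\nu)-k|\eta|}\,\frac{U_{k,l}(\nu,\eta)}{h_\nu}\,P_\nu(v)
=\frac{P_\eta\bigl[\frac vt+\frac{1-t^{l-k}}{1-t}\bigr]}{P_\eta(\spec_l0)}\prod_{i=1}^k\frac{(qt^{k-l-1}v_i;q)_\infty}{(v_i;q)_\infty},
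\end{equation}
where the sum is restricted by $\nu_i\ge\eta_{i+l-k}$. Let $\ell(\mu)\le k$, put $\hat\mu=\mu+s^k$, and substitute $v=t^{l-k+1}\spec_k\hat\mu$. The argument of $P_\eta$ becomes $\spec_l\hat\mu$. The infinite product becomes a constant multiple of $[\gamma l]_{\hat\mu}/[1+\gamma(k-1)]_{\hat\mu}$.

On both sides we apply Macdonald's symmetry
$$\frac{P_\nu(\spec_k\mu)}{P_\nu(\spec_k0)}=\frac{Q_\mu(\spec_k\nu)}{Q_\mu(\spec_k0)},$$
in $k$ and in $l$ variables respectively. We then use \eqref{q_eval} and the fact that $h_\mu/[1+\gamma(k-1)]_\mu$ does not change when $\mu$ is replaced by $\hat\mu$. With $\alpha=s+\gamma(l-k+1)$, the result is
\begin{equation}\label{discrete}
\sum_\nu q^{\alpha|\nu|}\,t^{2\mathsf n(\nu)-k|\eta|}\,\frac{[\gamma k]_\nu}{h_\nu\tilde h_\nu}\,U_{k,l}(\nu,\eta)\,Q_\mu(\spec_k\nu)=C\,\rho_k(\mu)\,Q_{\mu+s^k}(\spec_l\eta),
\end{equation}
where $C$ is independent of $\mu$ and $\eta$.

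For $\eta=0$ we have $U_{k,l}(\nu,0)=[1+\gamma(k-l-1)]_\nu$, and \eqref{Warnaar} is the $q$-binomial theorem itself. In this case \eqref{discrete} therefore holds for generic complex $l$, with $\frac{1-t^l}{1-t}$ in place of $\spec_l0$. We use it with $l=k_N$, for generic $\beta$.

By \eqref{discrete} and homogeneity, the summation over $\nu^r$ applies the operator $R_r$, up to a constant factor, and evaluates the result at $x^{(r+1)}$. Hence $\langle f\rangle_q=(\mathbf Rf)[x^{(N)}]/(\mathbf R1)[x^{(N)}]$ for large integers $s_r$. By Step 1, the theorem holds at these points.

\smallskip\noindent\emph{Step 3: continuation.} After denominators are cleared, both sides of the theorem are holomorphic in $q^{\alpha_1},\ldots,q^{\alpha_n}$ near the origin. In each variable, the points of Step 2 accumulate at zero. The identity theorem, applied to one variable after the other, proves the assertion for generic $\beta$. The general case follows by continuity.
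\end{proof}

\end{document}
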